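\documentclass[11pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\ts}{{t^*}}
\newcommand{\EX}{\mathbb{E}}
\newcommand{\Mid}{\mathcal{M}}

\title{The Optimal Constant for\\ Flow Time Scheduling with Online Estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In single-machine flow time scheduling with online estimates, the scheduler receives a $\mu$-approximation of each job's size at some moment when at least an $\eps$-fraction of the job is left. Gupta, Kaplan, Lindermayr, Schl\"oter, and Yingchareonthawornchai gave an $O(\mu/\eps)$-competitive algorithm, with constant $1068$, and an $\Omega(\mu/\eps)$ lower bound.

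We show that the optimal constant is $1$. We give a deterministic $(1+o(1))\mu/\eps$-competitive algorithm that knows neither $\mu$ nor $\eps$, and we prove that no randomized algorithm has ratio below $\mu/\eps$.

For deterministic algorithms that know the parameters, we also find the second-order term. For all $\mu$ and $\eps$, the optimal ratio lies between $\mu/\eps+\frac1{48}\log_2\mu-4$ and $\mu/\eps+2\log_2\mu+11$. In particular, the ratio $\lceil 1/\eps\rceil$ known for exact estimates does not extend to $\mu/\eps+O(1)$. These results are new even when estimates arrive with the jobs.
\end{abstract}

\section{Introduction}

Jobs are released over time to one preemptive machine, and the goal is to minimize their total flow time. If sizes are revealed at release, Shortest Remaining Processing Time is optimal~\cite{Sch68}. If they are revealed only at completion, no constant ratio is possible~\cite{MPT94}. Gupta, Kaplan, Lindermayr, Schl\"oter, and Yingchareonthawornchai~\cite{GKLSY26} introduced an intermediate setting, the \emph{$(\eps,\mu_1,\mu_2)$-online estimate model}:
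\begin{quote}
The size $p_j$ of a job is hidden. At a moment chosen by the adversary, with at least $\eps p_j$ of the job still unprocessed, the algorithm learns a number $\hat p_j\in[p_j/\mu_2,\ \mu_1p_j]$.
\end{quote}
Throughout, $\mu:=\mu_1\mu_2$ and $\rho:=\mu/\eps$, and $\log$ denotes the base-$2$ logarithm.

The main theorem of~\cite{GKLSY26} gives an $O(\rho)$-competitive algorithm that needs none of the three parameters; its proof yields the ratio $1068\rho$. The same paper proves a lower bound of $\Omega(\rho)$. Much more is known for exact estimates, where the optimal deterministic ratio is $\lceil1/\eps\rceil$~\cite{GKLSY25}. This suggests two questions. Is $\rho$ itself the leading term? If so, is $\lceil\rho\rceil$, or at least $\rho+O(1)$, achievable? We show that the answers are yes and no.

\begin{theorem}[Unknown Parameters]\label{thm:oblivious}
There is a deterministic algorithm, which does not take $\mu_1$, $\mu_2$, or $\eps$ as input, whose competitive ratio for all $\mu_1,\mu_2\ge1$ and $\eps\in(0,1]$ is at most
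\[
\rho+O\bigl(2^{\sqrt{\log\rho}}\bigr)=\rho+\rho^{o(1)} .
\]
\end{theorem}

\begin{theorem}[Known Parameters]\label{thm:known}
For all $\mu_1,\mu_2\ge1$ and $\eps\in(0,1]$, there is a deterministic algorithm with competitive ratio at most $\rho+2\log\mu+11$.
\end{theorem}

\paragraph{The frame algorithm (informal).}
Both theorems come from one algorithm, run with two different rules. Every job has a \emph{key}, which is roughly the larger of its elapsed time and its estimate. Jobs are kept in a stack of \emph{frames}, whose \emph{levels} decrease towards the top. New jobs open a new top frame. The algorithm normally runs a job of the top frame whose key is at most the frame's level, and raises the level when there is none. When this level comes close to the level below, jobs are handed down. A rule specifies how close is close enough, and when a preempted job must be resumed out of turn.

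\medskip
The leading term of both theorems is optimal, and the logarithm in Theorem~\ref{thm:known} is necessary.

\begin{theorem}[Lower Bounds]\label{thm:lower}
Let $\mu_1,\mu_2\ge1$ and $\eps\in(0,1]$ be known to the algorithm.
\begin{enumerate}[(a),nosep]
\item Every randomized algorithm has competitive ratio at least $\rho$.
\item Every deterministic algorithm has competitive ratio at least $\rho+\frac1{48}\log\mu-4$.
\end{enumerate}
\end{theorem}

Thus, uniformly in $\eps$, the optimal deterministic ratio is $\mu/\eps+\Theta(\log\mu)$ for large $\mu$, and $\mu/\eps+O(1)$ for bounded $\mu$. We note two special cases.
\begin{enumerate}[(a)]
\item In \emph{robust flow time scheduling} ($\eps=1$), the optimal deterministic ratio is $\mu+\Theta(\log\mu)$. It was previously known up to a constant factor~\cite{ALT22,GKPW26}.
\item In the \emph{$\eps$-signaling model} of~\cite{GKLSY26}, a job only emits a signal at some elapsed time in $[\eps p_j,(1-\eps)p_j]$. As observed there, this elapsed time is an estimate with $\mu=1/\eps$. Theorem~\ref{thm:oblivious} therefore improves their ratio $O(1/\eps^2)$ to $(1+o(1))/\eps^2$.
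\end{enumerate}
We do not determine the second-order term for randomized algorithms, or for algorithms that do not know the parameters. Unlike~\cite{GKLSY26}, we make no attempt to limit the number of preemptions.

\subsection{Technical Overview}

A job is \emph{fresh} while its remaining time is guaranteed to be proportional to its key, and \emph{ongoing} afterwards. In suitable units, a fresh job of key $x$ has at least $x$ work left, and no job of key $x$ receives more than $\rho x$ work. So one job skipped by the optimum accounts for about $\rho$ of our fresh jobs. Earlier algorithms lose constant factors beyond this. They round keys to powers of two, they allow a constant fraction of the jobs to be ongoing, and they sometimes run a large job while a small one waits. We need all three losses to be additive.

\medskip\noindent\textbf{Bins.}
We cut the stack of fresh jobs into \emph{bins} of capacity about $\rho$, measured in units of the current level, and show that the optimum has one unfinished job per bin. Suppose that the current bin is filled to $u$ and a job with a smaller key appears. If the key is below the level by a factor of more than $1+1/u$, we preempt and lower the level. This raises the fill by more than $1$, which pays for the preempted job. Otherwise we round the key up to the level and lose $1/(u+1)$. Over one bin these losses sum to $O(\log\rho)$.

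\medskip\noindent\textbf{From $\log\rho$ to $\log\mu$.}
For small $\eps$, an ongoing job has already used about a $1/\mu$ fraction of its largest possible size. Its remainder therefore fits into any bin that is filled to at most $1/(2\eps)$. In the range $2\mu\le u\le1/(2\eps)$ we can finish such a job instead of rounding. Only $O(\log\mu)$ of the harmonic sum remains.

\medskip\noindent\textbf{Unknown parameters.}
Without $\rho$, the algorithm cannot tell where bins end. It instead rounds according to the length of the current frame. It also runs a job out of turn only when the level has been halved many times since any long frame. Whatever $\rho$ is, the open bin is then almost empty.

\subsection{Related Work}

Without size information, the optimal randomized ratio for $n$ jobs is $\Theta(\log n)$~\cite{MPT94,BL04}. Becchetti et al.~\cite{BLMP04} obtained a constant ratio when sizes are rounded to powers of two. For estimates given at release, Azar, Leonardi, and Touitou achieved $O(\mu^2)$ with known $\mu$~\cite{ALT21}, and then $O(\mu\log\mu)$ with unknown $\mu$, along with an $\Omega(\mu)$ lower bound~\cite{ALT22}. Gupta, Kumar, Panigrahi, and Wang~\cite{GKPW26} achieved $O(\mu)$. Late but exact estimates were proposed in~\cite{YT17}, and the optimal deterministic ratio was found in~\cite{GKLSY25}.

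We use several ideas from these papers. Fresh and ongoing jobs are adapted from~\cite{GKLSY26}, and optimistic keys from~\cite{GKLSY25}. Letting a single small job wait is the ``special rule'' of~\cite{BLMP04}. The algorithm DL of~\cite{ALT22} applies that rule only if no other untouched job lies within about $\log\mu$ classes, and our urgency rules refine this idea. Inequality~\eqref{eq:excess} is a form of the excess constraints of~\cite{BP14,GKPW26,GKLSY26}. We combine these constraints directly, in the spirit of the prefix-volume arguments of~\cite{Sch68,ALT21}, rather than by dual fitting. Theorem~\ref{thm:lower}(a) sharpens the geometric instances of~\cite{MPT94,ALT22,GKLSY26}. Bombardment and the repetition of a gadget at shrinking scales are standard lower bound tools.

\subsection{Preliminaries and Notation}

We work in the discrete model of~\cite{GKLSY26}. Job $j$ has an integer release time $r_j\ge0$ and an integer size $p_j\ge1$. In each \emph{step} $[t,t+1]$, the machine processes at most one job. We write $e_j(t)$ for the processing that $j$ has received from the algorithm by time $t$, and omit $t$ when it is clear.

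\begin{defn}[Online Estimate Model]
Each job has an integer estimate $\hat p_j\in[p_j/\mu_2,\mu_1p_j]$ and an integer threshold $0\le q_j\le(1-\eps)p_j$. The job is \emph{unknown} while $e_j<q_j$. Once $e_j=q_j$, it is \emph{known} and $\hat p_j$ is revealed. The algorithm also sees releases and completions.
\end{defn}

Let $A(t)$ and $\opt(t)$ be the sets of released, unfinished jobs at time $t$ in the algorithm's schedule and in an optimal schedule. The total flow time is $\sum_t|A(t)|$, so for upper bounds it suffices to compare $|A(t)|$ with $|\opt(t)|$ at every time. Randomized algorithms face an oblivious adversary.

\subsection{Paper Organization}

Section~\ref{sec:alg} defines the frame algorithm, and Section~\ref{sec:bins} derives a lower bound on $|\opt(t)|$ from its stack. Sections~\ref{sec:known} and~\ref{sec:oblivious} give the two rules and prove Theorems~\ref{thm:known} and~\ref{thm:oblivious}. Section~\ref{sec:lower} proves Theorem~\ref{thm:lower}.

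\section{The Frame Algorithm}\label{sec:alg}

An unknown job has key $\kappa_j:=e_j+1$ and is \emph{fresh}. For known, unfinished jobs we use one of two conventions. The number $\alpha$ is used only in the analysis.
\begin{center}
\begin{tabular}{llll}
parameters & key $\kappa_j$ & fresh if & $\alpha$\\ \hline
unknown & $\max\{q_j+1,\hat p_j\}$ & $e_j\le q_j$ & $\eps/\mu_1$\\
known & $\max\{q_j+1,\hat p_j/\mu_1\}$ & $e_j\le\max\{q_j,(1-\eps)\kappa_j\}$ & $\eps$
\end{tabular}
\end{center}
An unfinished job that is not fresh is \emph{ongoing}. Jobs arrive fresh, and keys never decrease. A job that becomes ongoing in a step was already known before that step. It therefore keeps the key it had then, and stays ongoing until it completes.

\begin{observation}[Keys]
\leavevmode
\begin{enumerate}[label=(K\arabic*),nosep]
\item\label{K1} A fresh job has remaining time at least $\alpha\kappa_j$.
\item\label{K2} After a step in which $j$ is processed with key $\kappa$, we have $e_j\le\rho\alpha\kappa$.
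\item\label{K3} With known parameters, an ongoing job has remaining time at most $(\mu-1+\eps)\kappa_j$.
\end{enumerate}
\end{observation}
\begin{proof}
We have $\kappa_j\le\mu_1p_j$ under the first convention and $\kappa_j\le p_j$ under the second. So a fresh job has $e_j\le(1-\eps)p_j$, and its remaining time is at least $\eps p_j\ge\alpha\kappa_j$. A known job has $p_j\le\mu_2\hat p_j\le\rho\alpha\kappa_j$. This gives \ref{K3}, and \ref{K2} for known jobs. For unknown jobs, \ref{K2} holds because $\rho\alpha\ge1$.
\end{proof}

\paragraph{Algorithm.}
The unfinished jobs are stored in frames $1,\dots,m$, numbered from bottom to top. Frame $i$ has a birth time $s_i$, a level $x_i$, a list of fresh jobs occupying \emph{slots} $1,\dots,k_i$, and at most one ongoing job. Frames may be empty. A \emph{rule} specifies two things.
\begin{itemize}
\item It gives slot $k$ of frame $i$ a \emph{tolerance} $\theta\in[1,2]$, which depends only on $k$, on $x_1,\dots,x_i$, and on $k_1,\dots,k_{i-1}$. The \emph{volume} of the slot is $x_i/\theta$. We write $\theta_i$ for the tolerance that slot $k_i+1$ of frame $i$ would have.
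\item It says whether the topmost ongoing job is \emph{urgent}, when that job lies below the top frame.
\end{itemize}
Below, $m$ always denotes the current top frame.

\medskip\noindent\textbf{Repair phase at time $t$.}
If jobs are released at time $t$, push a frame with birth time $t$, level $0$, and these jobs as its list. Then, while the stack is nonempty and frame $m$ contains neither an ongoing job nor a job of key at most $x_m$, do the following.
\begin{enumerate}[nosep]
\item If $k_m>0$, raise $x_m$ to the smallest key in the list.
\item While $k_m>0$, $m>1$, and $x_m\ge x_{m-1}/\theta_{m-1}$, move the last job of the list to the end of the list of frame $m-1$.
\item If $k_m=0$, pop frame $m$.
\end{enumerate}

\medskip\noindent\textbf{Processing phase during $[t,t+1]$.}
If the stack is empty, idle. If the topmost ongoing job lies in frame $m$ or is urgent, process it. Otherwise, process the last job in the list of frame $m$ whose key is at most $x_m$. If this job becomes ongoing, delete it from the list and make it the ongoing job of frame $m$. Completed jobs are deleted. After a deletion from a list, the later jobs move forward by one slot.

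\subsection{Properties of the Frame Algorithm}

\begin{observation}[Frozen Frames]
\leavevmode
\begin{enumerate}[label=(F\arabic*),nosep]
\item\label{F1} While a frame has an ongoing job or lies below another frame, its level is fixed, its list only grows at the end, and all lower frames keep their levels and lists.
\item\label{F2} If $\theta_{l-1}=1$ after a repair phase, then the frames below $l$ keep their levels and lists until the repair phase that pops frame $l$.
\end{enumerate}
\end{observation}
\begin{proof}
Only a top frame without an ongoing job can change its level or lose a fresh job. This gives \ref{F1}. In \ref{F2}, a move out of frame $l$ requires $x_l\ge x_{l-1}$, and then step~2 empties the frame.
\end{proof}

For a fresh job $j$, let $v_j$ be the volume of its slot. For ongoing and completed jobs, let $v_j:=0$.

\begin{lemma}[Invariants]
The following hold after every repair phase.
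\begin{enumerate}[label=(I\arabic*),nosep]
\item\label{I1} Every fresh job satisfies $\kappa_j\ge v_j$.
\item\label{I2} We have $x_i<x_{i-1}/\theta_{i-1}$ for all $i\ge2$.
\item\label{I3} Every job in frames $i,\dots,m$ has $r_j\ge s_i$. Every released job with $r_j\ge s_i$, finished or not, satisfies $v_j\le x_i$ and $e_j\le\rho\alpha x_i$.
\end{enumerate}
\end{lemma}
\begin{proof}
The slot volumes of a frame change only in a repair iteration that raises its level. All its keys are then at least the level, so its jobs fit any of its slots. A job moved in step~2 has key at least $x_m\ge x_{m-1}/\theta_{m-1}$, the volume of its new slot. A job that moves forward in the processing phase has key above $x_m$. This proves \ref{I1}.

The quantities in \ref{I2} change during the life of frame $i$ only in an iteration that raises $x_i$. If the frame survives that iteration, then step~2 ended because the inequality holds.

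The first part of \ref{I3} holds because jobs only move down. Now let $r_j\ge s_i$, and note that $x_i$ never decreases. If $j$ is in a frame $i'\ge i$, then $v_j\le x_{i'}\le x_i$. If it is in a lower frame, it was moved out of frame $i$ into a slot of volume at most $x_i$, and by \ref{F1} it is still there. Whenever $j$ was processed as a fresh job, its key was at most the top level, and hence at most $x_i$. As an ongoing job it keeps such a key. Now apply \ref{K2}.
\end{proof}

\section{The Excess and Bin Lemmas}\label{sec:bins}

For the upper bounds, fix a time $\ts$ with $A(\ts)\neq\emptyset$, and ignore jobs released later. Unless stated otherwise, all notation refers to the state after the repair phase at $\ts$. Let
\[
B:=\rho+2,\qquad w_j:=v_j+e_j/\alpha,\qquad W_i:=\sum_{j\in\opt(\ts):\ r_j\ge s_i}w_j .
\]
By \ref{I3},
\begin{equation}\label{eq:weight}
w_j\le Bx_i\qquad\text{whenever } r_j\ge s_i .
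\end{equation}
Let $V_i$ be the total volume of the slots in frames $i,\dots,m$. The \emph{leak} of frame $i$ is $\lambda_i:=\max\{0,V_i-W_i\}$. A step during the life of frame $i$ \emph{bypasses} it if the step processes a job of a lower frame. That job is necessarily urgent.

\begin{lemma}[Excess Lemma]\label{lem:excess}
We have $\opt(\ts)\ne\emptyset$. Moreover:
\begin{enumerate}[(a),nosep]
\item If at most $\sigma$ steps bypassed frame $i$, then $\lambda_i\le\sigma/\alpha$. In particular, $\lambda_1=0$.
\item If, in the last step that bypassed frame $i$, that frame and those above it contained only one job in total, then $\lambda_i\le Bx_i$.
\end{enumerate}
\end{lemma}
\begin{proof}
The algorithm has not idled since $s_1$. For $s_1\le s\le\ts$, let $\sigma(s)$ be the time in $[s,\ts]$ that it spent on jobs released before $s$. The optimum completes all jobs outside $\opt(\ts)$ by time $\ts$, so
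\begin{equation}\label{eq:excess}
\sum_{j\notin\opt(\ts):\ r_j\ge s}p_j\ \le\ \ts-s\ =\ \sigma(s)+\sum_{j:\ r_j\ge s}e_j .
\end{equation}
Since $\sigma(s_1)=0$ and some job with $r_j\ge s_1$ has $e_j<p_j$, we get $\opt(\ts)\neq\emptyset$. By \ref{K1} and \ref{I1}, every job has $p_j\ge e_j+\alpha v_j$. Substituting this into \eqref{eq:excess} gives
\begin{equation}\label{eq:volume}
\sum_{j:\ r_j\ge s}v_j\ \le\ \frac{\sigma(s)}{\alpha}+\sum_{j\in\opt(\ts):\ r_j\ge s}w_j .
\end{equation}
For (a), take $s=s_i$. By \ref{I3}, only bypassing steps count towards $\sigma(s_i)$.

For (b), let $[s-1,s]$ be the last bypassing step and let $j$ be the single job. From then on, frame $i$ and those above it contain only $j$ and jobs released at or after $s$. Hence $\sigma(s)\le e_j$, and \eqref{eq:volume} gives $V_i\le v_j+e_j/\alpha+W_i$. Now apply \eqref{eq:weight} to $j$.
\end{proof}

Order all slots from bottom to top. A \emph{point} of frame $i$ is the start of its list or the place right after one of its slots.

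\begin{defn}[Packing]
A \emph{packing} cuts the sequence of slots, at some points, into nonempty \emph{bins}. A cut at a point of frame $i$ must satisfy two conditions.
\begin{enumerate}[label=(B\arabic*),nosep]
\item\label{B1} The bin that it closes has volume at least $Bx_i$.
\item\label{B2} The slots of frame $i$ before the cut have total volume at least $\lambda_i$.
\end{enumerate}
The last bin need not be closed by a cut.
\end{defn}

\begin{lemma}[Bin Lemma]\label{lem:bins}
If there is a packing with $c$ bins, then $|\opt(\ts)|\ge\max\{1,c\}$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:excess} we may assume $c\ge1$. Let the bins be $P_1,\dots,P_c$, with volumes $v(P_a)$. For $1\le a<c$, let $i(a)$ be the frame of the cut that closes $P_a$, and let $i(0):=1$. By \ref{B2} and $\lambda_1=0$,
\begin{equation}\label{eq:cover}
W_{i(a)}\ \ge\ V_{i(a)}-\lambda_{i(a)}\ \ge\ v(P_{a+1})+\dots+v(P_c)\qquad(0\le a<c).
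\end{equation}
List $\opt(\ts)$ as $d_1,d_2,\dots$ by nonincreasing release time. We claim that for $n=1,\dots,c$, the job $d_n$ exists and was released at or after $s_{i(c-n)}$. Let $n$ be the first index for which this fails. Then only $d_1,\dots,d_{n-1}$ can contribute to $W_{i(c-n)}$. For $n'<n$, \eqref{eq:weight} and \ref{B1} give $w_{d_{n'}}\le Bx_{i(c-n')}\le v(P_{c-n'})$. So
\[
W_{i(c-n)}\le v(P_{c-n+1})+\dots+v(P_{c-1}).
\]
This contradicts \eqref{eq:cover}, because $v(P_c)>0$.
\end{proof}

\section{Known Parameters}\label{sec:known}

\subsection{The Rule}

Let $\Mid:=[2\mu,\frac1{2\eps}]$, which may be empty, and define
\[
\theta(u):=\begin{cases}1&\text{if }u=0\text{ or }u\in\Mid,\\ 1+1/u&\text{otherwise.}\end{cases}
\]
Scan the stack from bottom to top with a variable $u$, the \emph{fill}, which starts at $0$. The scan has two kinds of operations.
\begin{itemize}[nosep]
\item \emph{Entering} a frame $l\ge2$ multiplies $u$ by $x_{l-1}/x_l$.
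\item \emph{Passing} a slot gives it the tolerance $\theta(u)$ and adds $1/\theta(u)$ to $u$.
\end{itemize}
Passing a slot at fill $0$ \emph{opens} a bin. An operation that results in $u\ge B$ \emph{closes} the bin: we cut at this point and reset $u$ to $0$. Between operations we have $u\in\{0\}\cup[1,B)$, and $u$ is the volume of the open bin divided by the current level.

An operation that opens or closes a bin earns \emph{credit} $1$. Entering a frame without closing a bin earns the resulting increase of $u$. Other operations earn nothing.

The topmost ongoing job, lying in a frame $i<m$, is \textbf{urgent} if the operations of frames $i+1,\dots,m$, \emph{excluding the last slot of frame $m$}, earn less than $1$ in total.

\begin{lemma}[Credit]\label{lem:credit}
Suppose a job becomes ongoing in frame $i'$ while a frame $i<i'$ has an ongoing job. Then the operations of frames $i+1,\dots,i'$ earn at least $1$. This stays true for as long as frame $i'$ has an ongoing job or lies below another frame.
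\end{lemma}
\begin{proof}
Before that step, the topmost ongoing job was in a frame $i''$ with $i\le i''<i'$, and it was not urgent. The step shortens the top list by one slot, which is the slot excluded from the urgency test. The remaining operations persist by \ref{F1}.
\end{proof}

\subsection{Bounding the Leaks}

Let $u_l$ be the fill just before entering frame $l$, and let $u_l^+:=u_lx_{l-1}/x_l$. Note that $\theta_{l-1}=\theta(u_l)$.

\begin{lemma}\label{lem:leak-known}
For every $l\ge2$, we have $\lambda_l\le\max\{0,B-u_l^+\}\cdot x_l$.
\end{lemma}
\begin{proof}
If frame $l$ was never bypassed, then $\lambda_l=0$. Otherwise, consider the state at a step that bypasses it, and let the processed job $b$ lie in frame $i<l$. The operations counted in the urgency test neither open nor close a bin. There are two cases.

\textbf{Case 1: $u_{i+1}=0$.} No slot is counted, since the first one would open a bin. So $u_l=0$, and there is only one job above frame $i$.

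\textbf{Case 2: $u_{i+1}>0$.} Then $u_{i+1},\dots,u_l$ are positive. They all lie in $\Mid$, because by \ref{I2} entering a frame at a positive fill outside $\Mid$ earns at least $1$. For $i<f\le l$ we have $u_f\ge u_{i+1}x_i/x_{f-1}$. Therefore
\[
1>\sum_{f=i+1}^{l}u_f\Bigl(\frac{x_{f-1}}{x_f}-1\Bigr)\ge u_{i+1}\Bigl(\frac{x_i}{x_l}-1\Bigr).
\]
It follows that $x_i\le(1+\frac1{2\mu})x_l$ and $u_l^+\le u_l+1\le\frac1{2\eps}+1$. By \ref{K3} and $\kappa_b\le x_i$, the remaining time of $b$ is at most
\begin{equation}\label{eq:fits}
(\mu-1+\eps)\Bigl(1+\frac1{2\mu}\Bigr)x_l\ \le\ \Bigl(\mu-\frac12+\eps\Bigr)x_l\ \le\ \eps\,(B-u_l^+)\,x_l .
\end{equation}

In both cases $\theta_{l-1}=1$. By \ref{F2}, $u_l$ and $x_{l-1}$ do not change after the first bypassing step, so all bypassing steps fall into the same case. In Case~1 we are done by Lemma~\ref{lem:excess}(b).

For Case~2, we show that all bypassing steps process the same job. Suppose that $b$ is processed in one of them and a different job $b_0$ in a later one. A frame acquires an ongoing job only while it is the top frame. So $b_0$ lies in a frame $i_0<i$, and it was already ongoing when $b$ became ongoing. Since then, frame $i$ has always contained $b$ or lain below frame $l$. By Lemma~\ref{lem:credit}, frames $i_0+1,\dots,i$ earn at least $1$. Thus $b_0$ is not urgent, a contradiction.

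Hence \eqref{eq:fits}, at the first bypassing step, bounds the number of bypassing steps. Its right side equals $\eps(Bx_l-u_lx_{l-1})$, which can only grow afterwards. Lemma~\ref{lem:excess}(a) with $\alpha=\eps$ finishes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:known}}

\begin{proof}
We first check that the cuts of the scan form a packing. Condition \ref{B1} is the closing condition. Condition \ref{B2} is trivial in frame $1$, so let $l\ge2$. If $u_l^+\ge B$, then $\lambda_l=0$ by Lemma~\ref{lem:leak-known}. Otherwise, the first cut in frame $l$ comes after slots of that frame with volume at least $(B-u_l^+)x_l\ge\lambda_l$.

Let $c$ be the number of bins. Applying Lemma~\ref{lem:credit} to consecutive ongoing jobs shows that their number is at most $1$ plus the total credit. Count each fresh job as $1/\theta$ plus a \emph{deficit} $1-1/\theta$, where $\theta$ is the tolerance of its slot.

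Fix a bin. Its terms $1/\theta$ and the credits of its non-closing entries are increments of the fill, so they sum to at most $B+1$. Opening and closing earn at most $2$. Entries at fill $0$ earn nothing.

It remains to bound the deficits. A slot with positive deficit is passed at a fill $u$ with $1\le u<2\mu$ or $\frac1{2\eps}<u<B$. Its deficit is $\frac1{u+1}\le\log(1+\frac1{u+1})$, and it multiplies the fill by exactly $1+\frac1{u+1}$. Telescoping over the two ranges bounds the deficits of the bin by
\[
\log(2\mu+1)+\log\bigl(2\eps(B+1)\bigr)\le\log(3\mu)+\log(8\mu)\le2\log\mu+5 .
\]
Altogether, $|A(\ts)|\le1+c\,(\rho+2\log\mu+10)$. By Lemma~\ref{lem:bins}, this is at most $(\rho+2\log\mu+11)\,|\opt(\ts)|$.
\end{proof}

\section{Unknown Parameters}\label{sec:oblivious}

\subsection{The Rule}

For $k\ge1$, let $g(k):=\lceil2^{\sqrt{\log k}}\rceil$. Give each frame a \emph{counter} by setting $h_1:=0$ and
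\[
h_{i+1}:=\begin{cases}\max\{h_i,\ g(k_i)\}&\text{if }k_i\ge1,\\ \max\{h_i-1,\ 0\}&\text{if }k_i=0.\end{cases}
\]
Frame $i$ is \emph{loaded} if $k_i\ge1$, \emph{cooling} if $k_i=0<h_i$, and \emph{cold} if $k_i=h_i=0$.

Slot $k$ of frame $i$ has tolerance $1+1/k$, except that slot $1$ has tolerance $1$ if $h_i=0$. Thus $\theta_i=1$ for cold frames, and $\theta_i=1+\frac1{k_i+1}$ for all others.

The topmost ongoing job is \textbf{urgent} if its frame is cold and exactly one job lies above that frame. Neither this rule nor the keys involve $\mu_1$, $\mu_2$, or $\eps$.

\begin{lemma}\label{lem:leak-oblivious}
For every $l\ge2$, we have $\lambda_l\le Bx_l$. If frame $l-1$ is not cold, then $\lambda_l=0$.
\end{lemma}
\begin{proof}
In a step that bypasses frame $l$, the only job above the urgent job's frame lies in the top frame. So frame $l-1$ is cold, and it stays cold by \ref{F2}. Both claims now follow from Lemma~\ref{lem:excess}.
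\end{proof}

\begin{lemma}\label{lem:count}
We have $|A(\ts)|\le1+\#\text{slots}+2\cdot\#\text{loaded frames}+\#\text{cooling frames}$.
\end{lemma}
\begin{proof}
It suffices to show that cold frames hold at most $1+\#\text{loaded frames}$ ongoing jobs. Let $b$ be ongoing in a cold frame $i$, and let the next ongoing job $b'$ above it lie in frame $i'$. When $b'$ was about to become ongoing, $b$ was the topmost ongoing job, and frame $i$ was cold by \ref{F1}. As $b$ was not urgent, frames $i+1,\dots,i'$ contained a fresh job other than $b'$. By \ref{F1}, one of these frames is still loaded. These ranges of frames are disjoint for different jobs $b$.
\end{proof}

\subsection{The Packing}

The packing is built only in the analysis. Scan the points from bottom to top. Cut at a point of frame $l$ as soon as both of the following hold.
\begin{itemize}[nosep]
\item The open bin has volume at least $Bx_l$.
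\item If frame $l-1$ exists and is cold, the slots of frame $l$ before the point have volume at least $Bx_l$.
\end{itemize}
By Lemma~\ref{lem:leak-oblivious}, this is a packing. As before, the fill is the volume of the open bin divided by the current level. Each slot adds between $\frac12$ and $1$ to it. By \ref{I2}, leaving frame $i$ multiplies it by more than $\theta_i$. Put
\[
L:=\log(2B+3),\qquad K:=2^{(\log L)^2},\qquad\gamma:=2^{\sqrt{\log B}} .
\]
Then $L\ge3$, and both $L^3$ and $K^2L$ are $O(\gamma)$.

\begin{lemma}[Cost of a Bin]\label{lem:bincost}
Let the slots of a bin $P$ lie in the frames $f_1<\dots<f_r$. Then at most $L$ cooling frames lie between $f_1$ and $f_r$, and $|P|+2r\le B+O(\gamma)$.
\end{lemma}
\begin{proof}
Since the bin is not closed before its last slot,
\begin{equation}\label{eq:open}
\text{if $f_1\le i<f_r$ and frame $i$ is not cold, the fill at the start of frame $i+1$ is below $B$.}
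\end{equation}
The fill is at least $\frac12$ after the first slot, and leaving a cooling frame more than doubles it. With \eqref{eq:open}, this proves the first claim.

Let $n_a$ be the number of slots of $P$ in frame $f_a$. Their values $1/\theta$ sum to less than $B+1$, because both cutting conditions hold once this sum reaches $B$. In particular, $n_a<2B+2$. Define the \emph{overhead} of $f_a$ as $2$ plus the deficits $1-1/\theta$ of these slots. It is at most $2+\sum_{k=1}^{n_a}\frac1{k+1}\le2L$. Now $|P|+2r$ is the sum of all values $1/\theta$ in $P$ and all overheads.

\textbf{Case 1: $r=1$, or frame $f_r-1$ is not cold.}
The fill just before the last slot of $P$ is below $B$. So the values $1/\theta$, together with the increases of the fill on leaving $f_1,\dots,f_{r-1}$, sum to less than $B+1$.

Let $N_a:=n_1+\dots+n_a$, so that $N_r<2B+2$. For $1<a<r$ we have $n_a=k_{f_a}$, and leaving $f_a$ increases the fill by at least $\frac{N_a/2}{n_a+1}\ge\frac{N_a}{4n_a}$. This increase covers the overhead of $f_a$ unless $n_a>N_a/(8L)$. In that event $N_a\ge(1+\frac1{8L})N_{a-1}$, which happens for at most $8L^2$ indices. Hence
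\[
|P|+2r\le B+1+2L(8L^2+2).
\]

\textbf{Case 2: $r\ge2$, and frame $f_r-1$ is cold.}
For each $a<r$, the counter falls from at least $g(k_{f_a})$ to $0$ between $f_a$ and $f_r$. It falls only at cooling frames, by one each time. So $g(k_{f_a})\le L$, which implies $k_{f_a}\le K$. Leaving $f_a$ therefore multiplies the fill by at least $1+\frac1{K+1}$. Applying \eqref{eq:open} with $i=f_{r-1}$ gives $r-1\le(K+1)L$. Counting the last frame separately,
\[
|P|+2r\le(K+2)(K+1)L+(B+1+2L).\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:oblivious}}

\begin{proof}
Let $c$ be the number of bins. Call a cooling frame \emph{outer} if it does not lie between two slots of the same bin. By Lemmas~\ref{lem:count} and~\ref{lem:bincost},
\[
|A(\ts)|\le1+c\,(B+O(\gamma))+\#\text{outer frames}.
\]
Assign each loaded frame to the bin containing its last slot. If a bin $P$ is assigned any frames, let $K_P$ be their largest list length. Across the stretch from the first to the last frame assigned to $P$, the counter has a net increase of at most $g(K_P)$. These stretches are disjoint. Outside them the counter never increases, and each outer frame lies outside them and decreases it by one. Counters are nonnegative, so there are at most $\sum_Pg(K_P)$ outer frames.

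For $k\ge B$ we have $\sqrt{\log k}-\sqrt{\log B}\le\log k-\log B$. Hence $g(k)\le2\gamma(1+k/B)$ for all $k\ge1$. Also, $\sum_PK_P$ is at most the number of slots, which is $O(cB)$ by Lemma~\ref{lem:bincost}. So there are $O(c\gamma)$ outer frames, and Lemma~\ref{lem:bins} gives
\[
|A(\ts)|\le\bigl(B+O(\gamma)\bigr)\,|\opt(\ts)|=\bigl(\rho+O(2^{\sqrt{\log\rho}})\bigr)\,|\opt(\ts)|.\qedhere
\]
\end{proof}

\section{Lower Bounds}\label{sec:lower}

Both lower bounds use the following standard lemma; see, for example,~\cite{MPT94,GKLSY26}.

\begin{lemma}[Bombardment]\label{lem:bomb}
Fix an algorithm and a finitely supported distribution over instances whose jobs are released before time $T$. Suppose that, in expectation, the algorithm has at least $a$ unfinished jobs at time $T$, while some offline schedule has at most $a^*$. Then the competitive ratio is at least $a/(a^*+1)$.
\end{lemma}
\begin{proof}
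Release a unit job with $q_j=0$ and $\hat p_j=1$ at each of the times $T,\dots,T+N-1$. At most one job completes per step, so the algorithm's expected cost is at least $aN$. Serving the unit jobs at once costs the offline schedule at most $(a^*+1)N+O(1)$ in expectation. Let $N\to\infty$.
\end{proof}

\subsection{Randomized Lower Bound}

\begin{proof}[Proof of Theorem~\ref{thm:lower}(a)]
\textbf{Step 1: The instance.}
Fix a positive integer $y$. Let $R:=\lceil\eps y\rceil$ and $P:=\lfloor\mu_2\lfloor\mu_1y\rfloor\rfloor$, so $R\le y\le P$. Release $n$ jobs at time $0$. Draw independent integers $G_j\ge0$ with $\Pr[G_j\ge k]=2^{-k}$, and set
\[
X_j:=\min\{G_j,P-R\},\quad p_j:=X_j+R,\quad q_j:=\min\{X_j,y-R\},\quad\hat p_j:=\lfloor\mu_1(q_j+R)\rfloor .
\]
Since $\eps(q_j+R)\le R$, we have $q_j\le(1-\eps)(q_j+R)\le(1-\eps)p_j$. Clearly $\hat p_j\le\mu_1p_j$. If $X_j\le y-R$, then $p_j\le\hat p_j$, and otherwise $p_j\le P\le\mu_2\hat p_j$. So the instance is feasible. Let $S:=\sum_jp_j$ and $T:=\lfloor\EX[S]-n^{3/4}\rfloor$.

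\textbf{Step 2: The algorithm's queue.}
Fix the algorithm's random bits. Condition on its history up to time $T$, and on $X_j$ for all jobs with $X_j\le e_j(T)$. Each such job has at most $R$ work left. For any other job, the conditioning says only that $X_j>e_j(T)$, so its expected remaining time is at most $R+2$. The total remaining time is at least $S-T$. Hence $\EX|A(T)|\ge n^{3/4}/(R+2)$.

\textbf{Step 3: The offline queue.}
Keep $y$ fixed and let $n\to\infty$. By Hoeffding's inequality, with probability $1-e^{-\Omega(n^{1/3})}$ we have $S\le\EX[S]+n^{2/3}$ and $\Omega(n)$ jobs have size $P$. In this event, skipping $\lceil(n^{3/4}+n^{2/3}+1)/P\rceil$ jobs of size $P$ lets all others finish by time $T$. So the expected offline queue is at most $(1+o(1))\,n^{3/4}/P$.

By Lemma~\ref{lem:bomb}, the competitive ratio is at least $P/(R+2)$. This tends to $\rho$ as $y\to\infty$.
\end{proof}

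\subsection{Deterministic Lower Bound}

\paragraph{Intuition.}
The adversary builds batches of geometrically growing size. Each has a slightly smaller estimate than the job that the algorithm has just started. If the algorithm switches to the new batch, it leaves behind a job that may be almost finished. If it stays, the optimum can skip one larger job and clear the batch in the time saved. Either choice costs the algorithm a constant number of extra jobs, and there is room for $\Omega(\log\mu)$ batches. If the algorithm later revises a choice, the adversary backtracks to that batch.

\paragraph{Step 1: Parameters and rounds.}
Decreasing $\mu_1$ or $\mu_2$, or increasing $\eps$, only shrinks the set of instances. By continuity, we may assume that all three are rational. By part (a), we may assume $\mu\ge2^{57}$. Let $h\ge4$ be the largest even integer with $2^{12h+9}\le\mu$, and put
\[
a:=\lfloor\rho+h/4\rfloor-2,\qquad M:=\mu-\eps,\qquad n_i:=2^{h+5i},\qquad\delta_i:=4/n_i\qquad(1\le i\le h+1).
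\]
Then $a\ge\rho+\frac1{48}\log\mu-4$, and
\begin{equation}\label{eq:params}
\sum_{l>i}\delta_l\le\frac{\delta_i}{31},\qquad\sum_l\delta_l\le\frac18,\qquad M\delta_{h+1}\ge n_{h+1}.
\end{equation}
Let $N:=2^{h+1}(a+n_{h+1})$ and $\eta:=\eps/N$.

\begin{lemma}[One Round]\label{lem:round}
There is an integer $Y_0$ with the following property. For every positive multiple $Y$ of $Y_0$ and every non-idling deterministic algorithm, there are a time $t\le\mu NY$ and an instance released before $t$ such that, at time $t$,
\begin{itemize}[nosep]
\item the algorithm has at least $a$ jobs with remaining time at least $\eta Y$, and
\item some offline schedule has at most one unfinished job.
\end{itemize}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:lower}(b) from Lemma~\ref{lem:round}]
Given a deterministic algorithm $\mathcal A$, we play $R$ rounds in succession. Their scales $Y_1,\dots,Y_R$ are multiples of $Y_0$ with $\mu N\sum_{r'>r}Y_{r'}<\eta Y_r$ for all $r$.

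With the earlier rounds fixed, define a non-idling algorithm $\mathcal B$ for the jobs of the next round. It simulates $\mathcal A$ and copies its choice whenever $\mathcal A$ runs a job of this round that $\mathcal B$ has not finished. Otherwise it runs its first unfinished job. Each job of the round has received at least as much work from $\mathcal B$ as from $\mathcal A$, so $\mathcal B$ has all the information that the simulation needs.

Apply the lemma to $\mathcal B$. Then $\mathcal A$ also ends round $r$ with $a$ jobs of that round whose remaining time is at least $\eta Y_r$. The later rounds are too short to finish any of them. After $R$ rounds, $\mathcal A$ has at least $Ra$ unfinished jobs and an offline schedule has at most $R$. Apply Lemma~\ref{lem:bomb} and let $R\to\infty$.
\end{proof}

The remaining steps prove Lemma~\ref{lem:round}. We measure time in units of $Y$ steps. The construction uses finitely many rational durations and estimates, and we choose $Y_0$ so that each is a whole number of steps. It releases at most $N$ jobs, each of size at most $\mu$.

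\paragraph{Step 2: Tentative sizes and winning.}
A job of \emph{type} $y\in[\frac78,1]$ tentatively has size $My$, threshold $(1-\eps)y$, and estimate $\mu_1y$. It is \emph{worn} once its elapsed time reaches $y$. Let $U$ be the sum of the types of the unworn jobs.

The state at time $t$ has \emph{slack} $T$ if there is a job $d$, finished or not, with the following property: for every release time $s$, the algorithm spent a total time of at least $T$ in $[s,t]$ on $d$ and on jobs released before $s$. While nothing is released, slack persists and $U$ does not increase. The adversary \emph{wins} at time $t$ if at least $a$ jobs are unfinished and the state has slack $\eps(U+1)$.

\begin{claim}\label{cl:win}
If the adversary wins at time $t$, then the conclusion of Lemma~\ref{lem:round} holds.
\end{claim}
\begin{proof}
We fix the final parameters of each unfinished job, say of type $y$ and elapsed time $e$. If it is known, its size becomes $\max\{y,e\}+\eta$. This lies in $[y,\mu y]$, so its threshold and estimate remain feasible.

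If it is unknown, it gets size $p:=e+\eps y+\eta$, threshold $q:=e+1/Y$, and an exact estimate. Here $q\le(1-\eps)y$, and so $q\le(1-\eps)(q+\eps y)\le(1-\eps)p$.

The algorithm cannot observe these changes by time $t$. Each unfinished job now has at least $\eta$ work left, and the total work left is at most $\eps U+N\eta=\eps(U+1)$. By the definition of slack, for every release time $s$, the jobs other than $d$ released in $[s,t]$ have total size at most $t-s$. Running them in order of release finishes them all by time $t$. Finally, $t\le\mu N$, because the algorithm never runs out of work in the strategy below.
\end{proof}

\paragraph{Step 3: The strategy.}
The adversary keeps a stack of batches at positions $1,\dots,m$, where $m\le h+1$. Each batch is \emph{clean} or \emph{stale}. Batch $i$ consists of $a+n_i$ jobs, released together at a time $s_i$, of type
\[
y_i:=1-\delta_i-\sum_{l<i,\ l\text{ clean}}\delta_l .
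\]
Put $T_i:=(M-1)y_i$. Batch $1$ is always clean. A clean batch $i\ge2$ \emph{expires} when the algorithm has spent time $T_c$, since $s_i$, on jobs released before $s_i$. Here $c$ is the highest clean position below $i$. The adversary begins with a push.
\begin{itemize}
\item \textbf{Push.} Release a clean batch at the next position $i$. If $i\le h$, wait until exactly $n_i$ of its jobs are unworn, and then push again. If $i=h+1$, wait until exactly $a$ jobs are unfinished in total, and stop.
\item \textbf{Interrupt.} An expiry ends the current wait, and takes precedence over a simultaneous normal end. Declare the lowest expiring batch $i$ stale. \emph{Discard} all higher batches from the stack; their jobs stay in the system. If $i=h+1$, stop. Otherwise, wait until the algorithm has spent a further time $M$ on jobs released at or before $s_i$, and then push.
\end{itemize}

Read the stack from the bottom as a word over the alphabet $\text{clean}<\text{stale}$. This word increases lexicographically from each wait to the next. So there are fewer than $2^{h+1}$ waits, and at most $N$ jobs.

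When the first wait of a batch $i\le h$ ends, it has at least $n_i$ unworn jobs. Each of them needs at least $M/2$ more work. In every later wait with the batch on the stack, it receives at most $M$ work, so at most $2^{h+2}\le n_i/2$ of these jobs complete. Thus
\begin{equation}\label{eq:survive}
\text{every batch $i\le h$ on the stack has at least $n_i/2$ unfinished jobs.}
\end{equation}
In particular, the algorithm never runs out of work during a wait. It does not idle and the total work is finite, so every wait ends and the strategy stops.

For positions $i<l$, the definition of the types and \eqref{eq:params} give
\begin{equation}\label{eq:types}
y_l-y_i\ge\delta_i/2\ \text{ if $i$ is stale},\qquad 0<y_i-y_l\le\delta_i/31\ \text{ if $i$ is clean}.
\end{equation}
By the second inequality and induction over the interrupts, every discarded batch has a smaller type than some stale batch on the stack.

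\paragraph{Step 4: Controlling the leftover jobs.}
Assume for a contradiction that the adversary never wins, even if at some moment it abandons the strategy and releases nothing more. Call the unfinished jobs of stale and discarded batches \emph{leftovers}.

\begin{claim}\label{cl:volume}
Let $c$ be the highest clean position. If $c\le h$, the first wait of batch $c$ is over, and there are at most $a$ leftovers, then $\eps(U+1)\le T_c$.
\end{claim}
\begin{proof}
A stale batch $i>c$ has type $y_c-\delta_i$. Together with \eqref{eq:types}, this shows that all leftovers have type at most $y_c-\delta_{h+1}$. The clean batches have at most $\sum_{i\le h}n_i\le n_{h+1}/31$ unworn jobs. Using $\eps a\le M+h/4$ and \eqref{eq:params},
\[
\eps(U+1)\le\Bigl(M+\frac h4\Bigr)(y_c-\delta_{h+1})+\frac{n_{h+1}}{31}+1\le My_c-1\le T_c.\qedhere
\]
\end{proof}

\begin{claim}\label{cl:push}
Just before every push, there are fewer than $a$ leftovers, and every clean batch on the stack has a completed job. Moreover, the strategy does not stop by an interrupt.
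\end{claim}
\begin{proof}
We use induction over the pushes; the first is trivial.

Suppose the push follows the normal end of the first wait of a batch $c$. No leftovers were created since the previous push. If batch $c$ has no completed job, the adversary abandons the strategy and waits for the first one. That job provides slack $My_c\ge T_c$, and at least $a$ jobs of the batch are still unfinished. By Claim~\ref{cl:volume} the adversary wins, a contradiction.

Now suppose the push follows the wait after an interrupt. Every clean batch on the stack has a completed job, by induction. Let $d$ be such a job in the highest clean batch $c$. We check that $d$ provides slack $T_c$.
\begin{itemize}[nosep]
\item After any release time $s\le s_c$, the job $d$ received $My_c$ work.
\item After the release of a stale batch above $c$, older jobs received $T_c$ work, since the batch expired.
\item A discarded batch was discarded in a run of consecutive interrupts. The last interrupt of that run concerned an older batch, and its wait ended normally. So jobs older than the discarded batch received $M$ work after its release.
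\end{itemize}
If at least $a$ jobs were unfinished, the adversary could wait until exactly $a$ are, and win by Claim~\ref{cl:volume}. So fewer than $a$ jobs are unfinished.

If the strategy stops by an interrupt at position $h+1$, the same argument gives slack $T_c$. At least $a$ jobs are unfinished at that moment, so again the adversary could win.
\end{proof}

\paragraph{Step 5: Conclusion.}
By Claim~\ref{cl:push}, the strategy stops with batch $h+1$ clean and exactly $a$ jobs unfinished. Let $z:=y_{h+1}$. Batch $h+1$ has more than $a$ jobs, so one of them is complete and provides slack $Mz$.

Give each unfinished job a \emph{score}: $z$ if it is worn, and $z-y$ if it is unworn of type $y$. The total score is $za-U$. We bound it batch by batch, using \eqref{eq:survive} and \eqref{eq:types}.
\begin{itemize}[nosep]
\item Jobs of batch $h+1$ and of discarded batches have nonnegative scores.
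\item A stale batch $i$ scores at least $(n_i/2)(\delta_i/2)=1$.
\item The unworn jobs of a clean batch $i\le h$ score at least $-n_i\delta_i/31=-\frac4{31}$ in total.
\item If batches $i$ and $i+1$ are both clean, then batch $i+1$ was released just as a job of batch $i$ became worn. That job had $T_i$ work left. It is still unfinished, because batch $i+1$ has not expired, and it scores $z\ge\frac78$.
\end{itemize}
So each of the pairs of batches $(1,2),(3,4),\dots,(h-1,h)$ scores at least $\frac78-\frac8{31}>\frac12$. This gives $za-U\ge h/4$. Since $a\le(\rho-1)+(h/4-1)$, $h\ge4$, and $z\le1$,
\[
\eps(U+1)\le\eps\Bigl(za-\frac h4+1\Bigr)\le\eps z(\rho-1)=Mz .
\]
Thus the adversary wins, contrary to the assumption of Step~4. Claim~\ref{cl:win} now gives Lemma~\ref{lem:round}, which completes the proof of Theorem~\ref{thm:lower}.\qed

\end{document}
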